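\documentclass[10pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\am}{\mathrm{am}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

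\begin{document}

\title[The regular representation of a left cancellative small category]{Faithfulness of the regular representation of a left cancellative small category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the regular representation of a left cancellative small category is faithful on the reduced $C^*$-algebra of its groupoid. The criterion is algebraic, and involves locally finite subgroups of the isotropy groups. It holds for arbitrary \'etale groupoids, and so also decides when the singular ideal vanishes. If the isotropy groups are amenable, faithfulness on the $C^*$-algebra is equivalent to faithfulness on the convolution algebra. We show that this equivalence fails in general.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec intro}

A left cancellative small category (LCSC) $\Lambda$ acts on $\ell^2(\Lambda)$ by partial isometries, and these generate a $C^*$-algebra $\CT_\ell(\Lambda)$. Since Nica's work on quasi-lattice ordered groups (\cite{nica}), such algebras have been studied by comparing them with algebras given by presentations or by groupoids. In \cite{spi} Spielberg attached an ample groupoid $G_2(\Lambda)$ to every LCSC, found a presentation of its full $C^*$-algebra $\CT(\Lambda)$, and showed that $\CT_\ell(\Lambda)$ is a quotient of its reduced $C^*$-algebra $\CT_r(\Lambda)$. The groupoid is therefore a model for $\CT_\ell(\Lambda)$ when the quotient map
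\[
\overline{\pi_\ell} : \CT_r(\Lambda) \to \CT_\ell(\Lambda)
\]
is injective. Spielberg proved that it is injective if $\Lambda$ is finitely aligned or if $G_2(\Lambda)$ is Hausdorff, and gave an example where it is not (\cite[Proposition 11.5, Theorem 11.6, Example 11.12]{spi}; see also \cite{li}).

Neshveyev and Schwartz (\cite{ns}), building on \cite{ks}, treated this as a case of a general problem: when does a dense set of units determine the reduced norm of a non-Hausdorff \'etale groupoid? They found a weaker sufficient condition, and proved that it is necessary if the isotropy groups have few finite subgroups, for instance if they are torsion free. Another case of the general problem is to decide when the singular ideal $J$ of a groupoid $G$ is zero (\cite{cepss}). Brix, Gonzales, Hume and Li (\cite{bghl}) characterized the vanishing of $J \cap C_c(G)$, and showed under a finiteness hypothesis that it implies $J = 0$. Hume (\cite{hume1}) associated to each unit a compact set of subgroups of the isotropy group, and characterized the vanishing of $J$ by an approximation property akin to weak containment. He asked whether $J \cap C_c(G) = 0$ always implies $J = 0$ (\cite[Question 1.1]{hume1}), and proved this when the isotropy groups are direct limits of virtually torsion free solvable groups. Closest to the present paper is his recent preprint \cite{hume2}, which states an algebraic criterion for amenable isotropy groups in terms of the finite members of these sets of subgroups. That condition is sufficient, but Example \ref{example lamplighter} below shows that it is not necessary.

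In this paper we give a necessary and sufficient condition with no hypothesis on the category or on the isotropy. Let $x$ be a unit of $G_2(\Lambda)$, with isotropy group $\Gamma$. Letting elements of $\Lambda$ tend to $x$, and recording which germs at $x$ fix them, gives a compact set $\CS(x)$ of subgroups of $\Gamma$. Our main result, Theorem \ref{thm main}, is that $\overline{\pi_\ell}$ is an isomorphism if and only if for every $x$ the equations
\[
\sum_{h \in H} a(gh) = 0, \qquad g \in \Gamma,\quad H \in \CS(x) \text{ locally finite},
\]
have no nonzero finitely supported solution $a$. The condition is unchanged if ``locally finite'' is replaced by ``amenable''. When it holds, it can be verified inside a single locally finite subgroup of $\Gamma$, where it becomes a statement about irreducible representations of finite groups. The same criterion solves the general problem of \cite{ns} (Theorem \ref{thm groupoid}), and hence characterizes the vanishing of the singular ideal. It follows that Hume's question has a positive answer for all amenable isotropy groups (Corollary \ref{cor singular}). In general the answer is negative, even for the groupoid of a cancellative category (Example \ref{example free}). We do not describe the kernel of $\overline{\pi_\ell}$ when it is nonzero; for results of that kind on the singular ideal see \cite{gh} and \cite{ms}.

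The paper is arranged as follows. The first three sections after this one concern only groups. Section \ref{sec families} contains the two easy implications of the criterion. The main step is in Section \ref{sec invariant measures}: an invariant random subgroup that contains each finitely generated subgroup $K$ with probability at most $1/|K|$ lies in a locally finite normal subgroup. In Section \ref{sec weak containment} we construct such a random subgroup from the algebraic hypothesis, using the Furstenberg boundary to avoid assuming amenability. We then pass to \'etale groupoids in Section \ref{sec groupoids}, and to LCSC's in Section \ref{sec regular representation}. The last section contains the examples.

\section{Families of subgroups}
\label{sec families}

Groups are discrete and need not be countable. Measures on compact spaces are Radon probability measures. For representations of a $*$-algebra we write $\pi \preceq \pi'$ if $\|\pi(a)\| \le \|\pi'(a)\|$ for all $a$. We will use the following standard fact. If $\pi$ has a cyclic unit vector $\xi$, then $\pi \preceq \pi'$ if and only if $|\langle \pi(a)\xi,\xi\rangle| \le \|\pi'(a)\|$ for all $a$, and in that case there is a state $\phi$ on $B(\CH_{\pi'})$ with $\phi(\pi'(a)) = \langle \pi(a)\xi,\xi\rangle$.

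For a group $\Gamma$ let $\Sub(\Gamma) \subseteq \{0,1\}^\Gamma$ be the compact space of subgroups, on which $\Gamma$ acts by conjugation. For a finitely generated subgroup $K$ put $V_K = \{H \in \Sub(\Gamma) : K \subseteq H\}$, a clopen set, and write $V_g$ for $V_{\langle g \rangle}$. We let $\lambda_{\Gamma/H}$ denote the permutation representation on $\ell^2(\Gamma/H)$, and $\lambda_\Gamma$ the left regular representation.

\begin{Definition} \label{def family}
A {\it family} in $\Gamma$ is a closed conjugation invariant set $\CS \subseteq \Sub(\Gamma)$. We put $\lambda_\CS = \bigoplus_{H \in \CS} \lambda_{\Gamma/H}$, and say that $\CS$ {\it separates} $\Gamma$ if $\lambda_\CS$ is injective on $\IC\Gamma$. We write $\CS_\lf$ and $\CS_\am$ for the sets of locally finite and of amenable members of $\CS$. For a subgroup $N$ we put $\CS_N = \CS \cap \Sub(N)$, a family in $N$.
\end{Definition}

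Local finiteness and amenability are determined by finitely generated subgroups, so $\CS_\lf \subseteq \CS_\am$ are families. The empty family does not separate.

\begin{Remark} \label{rmk separation}
\begin{enumerate}
\item \label{rmk separation one} The matrix entries of $\lambda_{\Gamma/H}(a)$ are the sums of $a$ over the sets $gHk^{-1}$. As $\CS$ is invariant, these sets are just the left cosets of members of $\CS$, and also just the right cosets. Thus $\CS$ separates $\Gamma$ if and only if no nonzero $a \in \IC\Gamma$ sums to zero on all of these cosets. By duality, this holds if and only if the functions $\chi_{Hg \cap F}$ ($H \in \CS$, $g \in \Gamma$) span $\IC^F$ for every finite $F \subseteq \Gamma$. In \cite{hume2} the cosets are then said to form an {\it algebraic cover}.

\item \label{rmk separation two} Let $\CS$ be a family in a locally finite group $N$. The restriction of $\lambda_\CS$ to a finite subgroup $K$ is a direct sum of copies of the representations $\lambda_{K/(K \cap H)}$, $H \in \CS$, each of which occurs. By Frobenius reciprocity, $\CS$ separates $N$ if and only if every irreducible representation of every finite subgroup $K$ has a nonzero vector fixed by $K \cap H$ for some $H \in \CS$.
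\end{enumerate}
\end{Remark}

\begin{Lemma} \label{lem sufficient}
Let $\CS$ be a family in $\Gamma$. If $N$ is a locally finite subgroup such that $\CS_N$ separates $N$, then $\lambda_\Gamma \preceq \lambda_\CS$.
\end{Lemma}

\begin{proof}
The algebra $\IC N$ is a directed union of finite dimensional $C^*$-algebras, so it has only one $C^*$-norm. Hence $\lambda_N \preceq \bigoplus_{H \in \CS_N} \lambda_{N/H}$. Induction from $N$ to $\Gamma$ preserves weak containment (\cite[Theorem F.3.5]{bhv}), and so $\lambda_\Gamma \preceq \bigoplus_{H \in \CS_N} \lambda_{\Gamma/H}$.
\end{proof}

The next lemma will give the necessity of our criterion, both for groups and for groupoids. (A reduction to $\CS_\lf$, in a different form, is stated in \cite[Theorem E(2)]{hume2}.) For a representation $\rho$ of $C(\CS)$ and a clopen set $D$ we abbreviate $\rho(\chi_{D \cap \CS})$ to $\rho(D)$.

\begin{Lemma} \label{lem necessary}
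Let $\CS$ be a family in $\Gamma$. Suppose that a Hilbert space carries a unitary representation $u$ of $\Gamma$, a unital representation $\rho$ of $C(\CS)$, and a unit vector $\xi$, such that
\[
u_g \rho(V_g) = \rho(V_g) \ \text{ for all } g, \qquad \langle u_g \xi,\xi \rangle = 0 \ \text{ for } g \ne 1.
\]
Then $\CS_\lf$ separates $\Gamma$.
\end{Lemma}

\begin{proof}
Let $a \in \IC\Gamma$ sum to zero on every coset of every member of $\CS_\lf$, and let $F$ be its support. For each $H \in \CS$ we choose a finitely generated subgroup $K(H) \subseteq H$. If $H$ is not locally finite we choose $K(H)$ infinite. If $H$ is locally finite we put $K(H) = \langle H \cap F^{-1}F \rangle$. In the second case two elements of $F$ are in the same left coset of $K(H)$ exactly when they are in the same left coset of $H$. So $a$ sums to zero on each left coset of $K(H)$, and $u(a)$ annihilates all $K(H)$-fixed vectors.

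By compactness $\CS$ has a finite clopen partition each of whose members $D$ is contained in some $V_{K(H)}$. For such $D$ and $H$ the vector $\eta = \rho(D)\xi$ is fixed by $K(H)$. If $H$ is locally finite, then $u(a)\eta = 0$. Otherwise $\eta$ has the same inner product $\|\eta\|^2$ with each of the infinitely many orthonormal vectors $u_k\xi$, $k \in K(H)$, and so $\eta = 0$. Summing over the partition gives $u(a)\xi = 0$, whence $a = 0$.
\end{proof}

\section{Invariant random subgroups}
\label{sec invariant measures}

\begin{Definition} \label{def thin}
A measure $\mu$ on $\Sub(\Gamma)$ is {\it thin} if $\mu(V_K) \le 1/|K|$ for every finitely generated subgroup $K$, where $1/\infty = 0$.
\end{Definition}

For cyclic $K$, an estimate of this kind underlies \cite[Proposition 1.8]{ns}. The aim of this section is Theorem \ref{thm radical}. It may be compared with the theorem of Bader, Duchesne and L\'ecureux that an amenable invariant random subgroup lies in the amenable radical (\cite{bdl}), though the proofs are unrelated. We need four lemmas. The first is a relative form of Dietzmann's lemma, with the classical proof.

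\begin{Lemma} \label{lem dietzmann}
Let $Z$ be a subgroup of $\Gamma$, let $C \subseteq \Gamma$, and put $L = \langle C \rangle$. Suppose that $C$ is invariant under conjugation by $L$, that there is $p \ge 1$ with $c^p = 1$ for all $c \in C$, and that $C$ meets only finitely many left cosets of $Z$. Then $[L : L \cap Z] < \infty$.
\end{Lemma}

\begin{proof}
Choose a finite set $C_0 \subseteq C$ with $C \subseteq C_0 Z$. Since $Cc = cC$ for $c \in C$, we have $C^nZ = C^{n-1}C_0Z = C_0C^{n-1}Z$. By induction $C^nZ = C_0^nZ$. If $n > p|C_0|$, then in a product of $n$ elements of $C_0$ some element $c$ occurs at least $p$ times. Moving $p$ of these occurrences to the left replaces other factors by conjugates, and $c^p = 1$. Hence $C_0^n \subseteq C^{n-p}$. As $L = \bigcup_n C^n$, it follows that $LZ = \bigcup_{n \le p|C_0|} C_0^nZ$, a finite union of cosets.
\end{proof}

The second lemma contains the basic estimate.

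\begin{Lemma} \label{lem index}
Let $\mu$ be a thin measure on $\Sub(\Gamma)$, let $(g_n)$ be a sequence in $\Gamma$, and let $\omega$ be an ultrafilter on $\IN$. Let $Z$ be the subgroup of those $k \in \Gamma$ for which $n \mapsto g_n^{-1}kg_n$ is constant on some member of $\omega$. If $c_1, \ldots, c_m$ lie in distinct left cosets of $Z$, then
\[
\sum_{i=1}^m \lim_{n \to \omega} \mu(V_{c_i} \cap V_{g_n}) \le 1.
\]
\end{Lemma}

\begin{proof}
Let $f \in L^2(\mu)$ be the weak limit along $\omega$ of the functions $\chi_{V_{g_n}}$, so that $0 \le f \le 1$. Fix a finite subgroup $K$, and put $d = [K : K \cap Z]$. We claim that for every $j \ge 0$ and every finitely generated subgroup $M \supseteq K$,
\begin{equation} \label{eq moments}
\int_{V_M} f^j \, d\mu \le \frac{1}{d^{\,j}\,|M|}.
\end{equation}
If $j = 0$, or if $M$ is infinite, this holds because $\mu$ is thin. Assume it for $j$ and all $M$, and let $M \supseteq K$ be finite. If $g_n^{-1}kg_n \in M$ for $\omega$-almost all $n$, then $k \in Z$, because $M$ is finite. Since $K$ is finite it follows that $K \cap g_nMg_n^{-1} \subseteq Z$ for $\omega$-almost all $n$. For these $n$ the $K$-orbit of the coset $g_nM$ has at least $d$ elements, so the group $M_n = \langle M, g_n \rangle$ has order at least $d|M|$. Since $V_M \cap V_{g_n} = V_{M_n}$, the inductive hypothesis gives
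\[
\int_{V_M} f^{j+1} \, d\mu = \lim_{n \to \omega} \int_{V_{M_n}} f^j \, d\mu \le \frac{1}{d^{\,j+1}\,|M|}.
\]
This proves \eqref{eq moments}. Taking $M = K$ and letting $j \to \infty$, we find that $f \le 1/d$ almost everywhere on $V_K$.

Now let $I \subseteq \{1, \ldots, m\}$ be nonempty, and put $K_I = \langle c_i : i \in I \rangle$. Then $[K_I : K_I \cap Z] \ge |I|$. Hence $f \le 1/|I|$ almost everywhere on $\bigcap_{i \in I} V_{c_i} = V_{K_I}$ (a null set if $K_I$ is infinite). Therefore $f \sum_i \chi_{V_{c_i}} \le 1$ almost everywhere, and the lemma follows by integration.
\end{proof}

\begin{Lemma} \label{lem finite image}
Let $\mu$ be an invariant thin measure on $\Sub(\Gamma)$. Suppose that $\Gamma$ is generated by a finite set $S$ with $\mu(V_s) > 0$ for all $s \in S$. Then every finite dimensional unitary representation $\pi$ of $\Gamma$ has finite image.
\end{Lemma}

\begin{proof}
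The elements of $S$ have finite order since $\mu$ is thin. By Lemma \ref{lem dietzmann}, applied in $\pi(\Gamma)$ with $Z$ trivial, it suffices to show that each $\pi(s)$ has finitely many conjugates in $\pi(\Gamma)$. If this fails, then by compactness of the unitary group there are conjugates $g_1, g_2, \ldots$ of $s$ such that the $\pi(g_n)$ are distinct and converge. A unitary of finite order $p > 1$ is at distance at least $2\sin(\pi/p)$ from the identity. So the order of $g_i^{-1}g_j$ tends to infinity as $i, j \to \infty$ with $i \ne j$, and
\[
\mu(V_{g_i} \cap V_{g_j}) \le \mu(V_{g_i^{-1}g_j}) \to 0.
\]
But $\mu(V_{g_n}) = \mu(V_s)$ for all $n$. Hence $\mu(V_{g_{n+1}} \cup \cdots \cup V_{g_{n+m}}) \to m\,\mu(V_s)$ as $n \to \infty$, which is impossible for $m > 1/\mu(V_s)$.
\end{proof}

An infinite group is {\it just infinite} if all of its nontrivial normal subgroups have finite index. Every finitely generated infinite group has a just infinite quotient, by Zorn's lemma. The last lemma is a small part of Wilson's structure theory (\cite{wilson}).

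\begin{Lemma} \label{lem just infinite}
Let $Q$ be a finitely generated just infinite group, $Q_0$ a normal subgroup of finite index, and $P$ a normal subgroup of $Q_0$. Then there is a normal subgroup $M$ of $Q_0$ such that $P \cap M = \{1\}$ and $PM \cong P \times M$ has finite index in $Q$. In particular $P$ is finitely generated.
\end{Lemma}

\begin{proof}
Let $M$ be maximal among the normal subgroups of $Q_0$ that meet $P$ trivially. If $R$ is normal in $Q_0$ and $R \cap PM = \{1\}$, then $RM \cap P = \{1\}$, so $R \subseteq M$ and $R$ is trivial. Thus $PM$ meets every nontrivial normal subgroup of $Q_0$ nontrivially. The same is true of each of the finitely many $Q$-conjugates of $PM$, so their intersection is nontrivial. It is normal in $Q$, and hence of finite index. Therefore $PM$ is finitely generated, and so is its quotient $P$.
\end{proof}

We also recall a standard characterization of weak mixing (\cite{br}): if a unitary representation $\kappa$ on a separable Hilbert space has no nonzero finite dimensional subrepresentation, then $\kappa(h_n) \to 0$ in the weak operator topology for some sequence $(h_n)$ in the group. The hypothesis passes to subgroups of finite index. It is satisfied by a permutation representation with no finite orbits, since the diagonal of an invariant projection of finite rank is summable and constant on orbits.

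\begin{Theorem} \label{thm radical}
Let $\mu$ be an invariant thin measure on $\Sub(\Gamma)$. Then there is a locally finite normal subgroup $N$ of $\Gamma$ with $\supp \mu \subseteq \Sub(N)$.
\end{Theorem}

\begin{proof}
Let $N$ be generated by $\Sigma = \{g : \mu(V_g) > 0\}$. This subgroup is normal, and every $H \in \supp\mu$ is contained in $\Sigma$. We must show that $\langle S \rangle$ is finite for each finite $S \subseteq \Sigma$. The image of $\mu$ under $H \mapsto H \cap \langle S \rangle$ is an invariant thin measure on $\Sub(\langle S \rangle)$, so we may assume that $\Gamma = \langle S \rangle$.

Suppose that $\Gamma$ is infinite. Let $g \mapsto \overline{g}$ be a homomorphism onto a just infinite group $Q$. We claim that every nontrivial conjugacy class of $Q$ is infinite. Otherwise the normal subgroup of elements with finite conjugacy class has finite index. It is then finitely generated, so its center is a finitely generated abelian subgroup of finite index in $Q$. Inducing a faithful finite dimensional unitary representation of this center to $Q$ contradicts Lemma \ref{lem finite image}. This proves the claim.

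Fix $s \in S$ with $\overline{s} \ne 1$, and put $\eps = \mu(V_s)$. Let $\kappa$ be the representation of $\Gamma$ on $L^2(\mu)$, so that $\kappa(h)\chi_{V_s} = \chi_{V_{hsh^{-1}}}$. Let $\CH_0$ be the closed span of the finite dimensional invariant subspaces, and write $\chi_{V_s} = \xi + \eta$ with $\xi \in \CH_0$ and $\eta \perp \CH_0$. The constants lie in $\CH_0$, so $\|\xi\| \ge \langle \xi, 1 \rangle = \eps$. Choose a finite dimensional invariant subspace at distance at most $\|\xi\|/2$ from $\xi$, and let $\Gamma_0$ be the kernel of the action on this subspace. By Lemma \ref{lem finite image}, $\Gamma_0$ is a normal subgroup of finite index. For $h$, $h' \in \Gamma_0$ we have $\|\kappa(h)\xi - \kappa(h')\xi\| \le \|\xi\|$, and hence
\begin{equation} \label{eq correlation}
\operatorname{Re} \langle \kappa(h')\xi, \kappa(h)\xi \rangle \ge \tfrac{1}{2}\|\xi\|^2 \ge \tfrac{1}{2}\eps^2.
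\end{equation}

Let $\Gamma$ act on $\ell^2(Q \setminus \{1\})$ by conjugation. The representation of $\Gamma_0$ on $\CH_0^\perp \oplus \ell^2(Q \setminus \{1\})$ has no nonzero finite dimensional subrepresentation, so it tends weakly to zero along a sequence $(h_n)$ in $\Gamma_0$. Put $g_n = h_nsh_n^{-1}$. Then $\kappa(h_n)\eta \to 0$ weakly, and
\begin{equation} \label{eq escapes}
\text{the sequence $(\overline{g_n})$ takes each value only finitely many times.}
\end{equation}
Fix a free ultrafilter $\omega$ on $\IN$, and let $Z$ be as in Lemma \ref{lem index}. Put $C = \{hsh^{-1} : h \in \Gamma_0\}$ and $L = \langle C \rangle$. For $c = hsh^{-1} \in C$, \eqref{eq correlation} gives
\[
\lim_{n \to \omega} \mu(V_c \cap V_{g_n}) = \lim_{n \to \omega} \langle \kappa(h_n)\xi, \kappa(h)\xi \rangle \ge \tfrac{1}{2}\eps^2.
\]
By Lemma \ref{lem index}, $C$ meets at most $2/\eps^2$ left cosets of $Z$. Moreover $C$ is a conjugacy class of the group $\Gamma_0\langle s \rangle$, which contains $L$. By Lemma \ref{lem dietzmann}, $L \cap Z$ has finite index in $L$.

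Let $Q_0$, $P$ and $P_0$ be the images in $Q$ of $\Gamma_0$, $L \cap \Gamma_0$ and $L \cap \Gamma_0 \cap Z$. Then $P$ is normal in $Q_0$, and $P_0$ has finite index in $P$. Let $M$ be as in Lemma \ref{lem just infinite}. Then $P_0M$ has finite index in $Q$, and $P_0$ is generated by the image of a finite set $T \subseteq Z$. By the definition of $Z$ there is $I \in \omega$ such that $g_m^{-1}tg_m = g_n^{-1}tg_n$ for all $t \in T$ and $m$, $n \in I$. For $m$, $n \in I$ put $w = g_mg_n^{-1}$. Then $w$ commutes with $T$, so $\overline{w}$ commutes with $P_0$. Also $w \in L \cap \Gamma_0$, because $g_m$ and $g_n$ are both congruent to $s$ modulo $\Gamma_0$. Hence $\overline{w} \in P$ commutes with $M$. Thus $\overline{w}$ has a finite conjugacy class, and so $\overline{w} = 1$. We have shown that $(\overline{g_n})$ is constant on the infinite set $I$, contradicting \eqref{eq escapes}.
\end{proof}

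\section{Weak containment}
\label{sec weak containment}

We now construct a measure to which Theorem \ref{thm radical} can be applied. Besides being thin, it must retain the information that the family separates.

\begin{Definition} \label{def admissible}
Let $\Delta$ be a subgroup of $\Gamma$. A measure $\mu$ on $\Sub(\Gamma)$ is {\it $\Delta$-admissible} if the following hold.
\begin{enumerate}
\item \label{def admissible one} $\mu(V_K) \le 1/|K|$ for every finitely generated subgroup $K \subseteq \Delta$.
\item \label{def admissible two} If $K \subseteq \Delta$ is a finite subgroup, $\CL \subseteq \Sub(K)$, and the functions $\chi_{Lk}$ ($L \in \CL$, $k \in K$) do not span $\IC^K$, then $\mu\bigl(\bigcup_{L \in \CL} V_L\bigr) \le 1 - 1/|K|$.
\end{enumerate}
\end{Definition}

\begin{Lemma} \label{lem folner}
Let $\CS$ be a family that separates $\Gamma$, and let $\Delta$ be an amenable subgroup. Then there is a $\Delta$-admissible measure on $\CS$.
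\end{Lemma}

\begin{proof}
Let $F \subseteq \Delta$ be finite and nonempty. By Remark \ref{rmk separation}\eqref{rmk separation one} there are $H_i \in \CS$ and $g_i \in \Gamma$, $1 \le i \le |F|$, such that the functions $b_i = \chi_{H_ig_i}$ restrict to a basis of $\IC^F$. Put $\mu_F = |F|^{-1} \sum_i \delta_{H_i}$.

Let $K \subseteq \Delta$ be finitely generated, and let $T \subseteq K$ be finite and nonempty. At most $|TF|/|T|$ right cosets of $K$ meet $F$. If $K \subseteq H_i$, then $b_i$ is constant on each of them. By linear independence,
\[
\mu_F(V_K) \le \frac{1}{|T|} \cdot \frac{|TF|}{|F|}.
\]
Next let $K$ and $\CL$ be as in Definition \ref{def admissible}\eqref{def admissible two}. If $H_i$ contains a member of $\CL$, then for every $g$ the function $k \mapsto b_i(kg)$ lies in the proper subspace of $\IC^K$ spanned by the $\chi_{Lk}$. The restrictions of these $b_i$ to $KF$ are linearly independent, and lie in a space of dimension at most $(|K| - 1)|KF|/|K|$. Hence
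\[
\mu_F\Bigl(\bigcup_{L \in \CL} V_L\Bigr) \le \Bigl(1 - \frac{1}{|K|}\Bigr) \frac{|KF|}{|F|}.
\]
All of the sets measured are clopen. Therefore any weak$^*$ cluster point of the $\mu_F$, as $F$ runs through a left F{\o}lner net for $\Delta$, is $\Delta$-admissible.
\end{proof}

Let $B$ be the Furstenberg boundary of $\Gamma$, and let $\Gamma_z$ denote the stabilizer of $z \in B$. We use only the following properties of this compact $\Gamma$-space (see \cite{furstenberg} and \cite{kk} for the first two, and \cite[Sections 2 and 3]{bkko} for the third).
\begin{itemize}
\item[(B1)] For every nonempty compact Hausdorff $\Gamma$-space $W$ there is a continuous equivariant map $B \to \Prob(W)$.
\item[(B2)] The only continuous equivariant map $B \to \Prob(B)$ is $z \mapsto \delta_z$.
\item[(B3)] Each $\Gamma_z$ is amenable, and the fixed point set of each element of $\Gamma$ is open.
\end{itemize}
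If $\Gamma$ is amenable then $B$ is a point. The use of these properties to push amenable subgroups into the stabilizers comes from work on $C^*$-simplicity (\cite{bkko}, \cite{lbmb}).

\begin{Lemma} \label{lem boundary}
Let $\CS$ be a family of amenable subgroups that separates $\Gamma$. For every $z \in B$ there is a $\Gamma_z$-invariant, $\Gamma_z$-admissible measure supported in $\CS \cap \Sub(\Gamma_z)$.
\end{Lemma}

\begin{proof}
Let $\widetilde{\CS}$ be the set of pairs $(H,\nu) \in \CS \times \Prob(B)$ such that $\nu$ is $H$-invariant. This is a compact $\Gamma$-space. The projection $p : \widetilde{\CS} \to \CS$ is onto because the members of $\CS$ are amenable. Hence every measure on $\CS$ lifts to $\widetilde{\CS}$. Put
\[
W = \{(z,m) \in B \times \Prob(\widetilde{\CS}) : p_*m \text{ is $\Gamma_z$-admissible}\}.
\]
This set is invariant, and it is nonempty by (B3) and Lemma \ref{lem folner}. It is also closed: each inequality in Definition \ref{def admissible} bounds the measure of a clopen set, and concerns a finitely generated subgroup of $\Gamma_z$, which by (B3) fixes a neighborhood of $z$. Each fibre $W_z = \{m : (z,m) \in W\}$ is compact and convex.

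By (B1) there is a continuous equivariant map $z \mapsto \Theta_z \in \Prob(W)$. By (B2) the first marginal of $\Theta_z$ is $\delta_z$. So the second marginal is supported in $W_z$, and its barycenter $m_z$ belongs to $W_z$. The map $z \mapsto m_z$ is continuous and equivariant. A second application of (B2) gives $\int \nu \, dm_z(H,\nu) = \delta_z$. It follows that $\nu = \delta_z$, and hence $H \subseteq \Gamma_z$, for every $(H,\nu) \in \supp m_z$. The measure $p_*m_z$ has the required properties.
\end{proof}

\begin{Theorem} \label{thm groups}
Let $\CS$ be a family in a group $\Gamma$. The following are equivalent.
\begin{enumerate}
\item \label{thm groups one} $\lambda_\Gamma \preceq \lambda_\CS$.
\item \label{thm groups two} $\CS_\lf$ separates $\Gamma$.
\item \label{thm groups three} $\CS_\am$ separates $\Gamma$.
\item \label{thm groups four} There is a locally finite subgroup $N \subseteq \Gamma$ such that $\CS_N$ separates $N$.
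\end{enumerate}
If $\Gamma$ is amenable, then in \eqref{thm groups four} we may take $N$ to be normal.
\end{Theorem}

\begin{proof}
\eqref{thm groups one} $\Rightarrow$ \eqref{thm groups two}: Let $\CH = \bigoplus_{H \in \CS} \ell^2(\Gamma/H)$, and represent $C(\CS)$ on $\CH$ by $\rho(f)e_{gH} = f(gHg^{-1})e_{gH}$. Since $gHg^{-1}$ is the stabilizer of $gH$, we have $\lambda_\CS(k)\rho(V_k) = \rho(V_k)$ for all $k$. By \eqref{thm groups one} there is a state on $B(\CH)$ that vanishes on $\lambda_\CS(g)$ for all $g \ne 1$. Apply Lemma \ref{lem necessary} in the GNS representation of this state.

\noindent
\eqref{thm groups two} $\Rightarrow$ \eqref{thm groups three}: This holds because $\CS_\lf \subseteq \CS_\am$.

\noindent
\eqref{thm groups three} $\Rightarrow$ \eqref{thm groups four}: Fix $z \in B$, and let $\mu$ be given by Lemma \ref{lem boundary} for the family $\CS_\am$. Then $\mu$ is an invariant thin measure on $\Sub(\Gamma_z)$. By Theorem \ref{thm radical} there is a locally finite normal subgroup $N$ of $\Gamma_z$ with $\mu(\CS_N) = 1$. Let $K \subseteq N$ be a finite subgroup, and put $\CL = \{H \cap K : H \in \CS_N\}$. Then $\bigcup_{L \in \CL} V_L$ contains $\CS_N$, and so has measure one. By Definition \ref{def admissible}\eqref{def admissible two} the functions $\chi_{Hk \cap K}$ ($H \in \CS_N$, $k \in K$) span $\IC^K$. Every finite subset of $N$ lies in some such $K$, so $\CS_N$ separates $N$. If $\Gamma$ is amenable then $\Gamma_z = \Gamma$, and $N$ is normal in $\Gamma$.

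\noindent
\eqref{thm groups four} $\Rightarrow$ \eqref{thm groups one}: This is Lemma \ref{lem sufficient}.
\end{proof}

In the terminology of \cite{hume1}, the next corollary says that every amenable group has Property $I$.

\begin{Corollary} \label{cor permutation}
Let an amenable group $\Gamma$ act on a set $\Omega$. If the representation on $\ell^2(\Omega)$ is injective on $\IC\Gamma$, then it is injective on $C^*(\Gamma)$.
\end{Corollary}

\begin{proof}
The closure $\CS$ of the set of stabilizers is a family that separates $\Gamma$, so $\lambda_\Gamma \preceq \lambda_\CS$. For $H \in \CS$ the function $\chi_H$ is a pointwise limit of characteristic functions of stabilizers. Hence $\lambda_\CS$ is weakly contained in the representation on $\ell^2(\Omega)$.
\end{proof}

\section{\'Etale groupoids}
\label{sec groupoids}

Let $G$ be an \'etale groupoid with locally compact Hausdorff unit space $G^0$. As usual $C_c(G)$ denotes the span of the spaces $C_c(U)$, for open bisections $U$, functions being extended by zero. For $x \in G^0$ the representation $\Ind_x$ on $\ell^2(Gx)$ has matrix entries $\langle \Ind_x(f)e_g, e_h \rangle = f(hg^{-1})$, and has $e_x$ as a cyclic vector. The norm of $C^*_r(G)$ is $\sup_x \|\Ind_x(f)\|$. We fix an invariant set $Y \subseteq G^0$, and let $\Ind_Y = \bigoplus_{y \in Y} \Ind_y$, acting on $\ell^2(GY)$. Thus $\Ind_Y$ is faithful on $C^*_r(G)$ if and only if $\Ind_x \preceq \Ind_Y$ for all $x$.

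\begin{Definition} \label{def limit groups}
Let $\beta Y$ be the space of ultrafilters on the set $Y$, and let $\beta_xY$ be the closed subset of those converging to $x$. For $\omega \in \beta_xY$ let $H_\omega$ be the set of all limits of $\omega$ in $G$. We put $\CS_Y(x) = \{H_\omega : \omega \in \beta_xY\}$.
\end{Definition}

For a particular choice of $Y$ this is the set of subgroups introduced in \cite{hume1}. By continuity of the operations, $H_\omega$ is a subgroup of the isotropy group $xGx$. If $U$ is an open bisection containing $g \in xGx$, then $s|_U$ is a homeomorphism onto its image, and therefore
\begin{equation} \label{eq membership}
g \in H_\omega \iff U \cap Y \in \omega.
\end{equation}
So $\omega \mapsto H_\omega$ is continuous, and $\CS_Y(x)$ is compact. Transporting ultrafilters along bisections shows that $g\,\CS_Y(s(g))\,g^{-1} = \CS_Y(r(g))$ for all $g \in G$. In particular $\CS_Y(x)$ is a family in $xGx$.

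For each $g \in xGx$ choose an open bisection $U_g \ni g$, and for $y$ near $x$ let $g(y)$ be the element of $U_g$ with source $y$. We have $g(y) = g'(y)$ exactly when $y \in U_g^{-1}U_{g'}$. Thus \eqref{eq membership} gives
\begin{equation} \label{eq cosets}
gH_\omega = g'H_\omega \iff g(y) = g'(y) \text{ for $\omega$-almost all } y.
\end{equation}
The following limit argument is well known (cf. \cite[Section 2]{ks}, \cite[Proposition 1.4]{ns}, \cite{hume1}).

\begin{Lemma} \label{lem restriction}
Let $x \in G^0$ and $\Gamma = xGx$. Then $\|\lambda_{\CS_Y(x)}(f|_\Gamma)\| \le \|\Ind_Y(f)\|$ for all $f \in C_c(G)$.
\end{Lemma}

\begin{proof}
Let $H = H_\omega$, and let $g_1, \ldots, g_n \in \Gamma$ lie in distinct left cosets of $H$. By \eqref{eq cosets} the elements $g_i(y)$ are distinct for $\omega$-almost all $y$. The set of limits of $g_i(y)g_j(y)^{-1}$ along $\omega$ is $g_iHg_j^{-1}$. We claim that
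\[
\lim_{y \to \omega} f\bigl(g_i(y)g_j(y)^{-1}\bigr) = \sum_{g \in g_iHg_j^{-1}} f(g).
\]
By linearity we may suppose that $f \in C_c(U)$ for an open bisection $U$. Then $U$ contains at most one point of $g_iHg_j^{-1}$. If it contains one, the claim follows from continuity of $f$ on $U$. If it contains none, then for $\omega$-almost all $y$ the element $g_i(y)g_j(y)^{-1}$ lies outside the compact support of $f|_U$, and both sides vanish. The claim says that the compression of $\lambda_{\Gamma/H}(f|_\Gamma)$ to the span of the $e_{g_iH}$ is a limit of compressions of the operators $\Ind_y(f)$. The lemma follows.
\end{proof}

\begin{Theorem} \label{thm groupoid}
Let $G$ be an \'etale groupoid, let $Y \subseteq G^0$ be invariant, and let $x \in G^0$. Then $\Ind_x \preceq \Ind_Y$ if and only if the family $\CS_Y(x)$ in $xGx$ satisfies the equivalent conditions of Theorem \ref{thm groups}.
\end{Theorem}

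\begin{proof}
Write $\Gamma = xGx$ and $\CS = \CS_Y(x)$. If $\lambda_\Gamma \preceq \lambda_\CS$, then by Lemma \ref{lem restriction},
\[
|\langle \Ind_x(f)e_x, e_x \rangle| = |f(x)| \le \|\lambda_\Gamma(f|_\Gamma)\| \le \|\lambda_\CS(f|_\Gamma)\| \le \|\Ind_Y(f)\|.
\]
Hence $\Ind_x \preceq \Ind_Y$.

Conversely, suppose that $\Ind_x \preceq \Ind_Y$. Choose a state $\phi$ on $B(\ell^2(GY))$ with $\phi(\Ind_Y(f)) = f(x)$, and let $(\pi,\xi)$ be its GNS representation and cyclic vector. We will produce the data of Lemma \ref{lem necessary}. For $E \subseteq G^0$ let $P_E$ be the projection onto the closed span of those $e_g$ with $r(g) \in E$. For an open bisection $U$ let $W_U$ be the partial isometry of $\ell^2(GY)$ given by left translation by $U$. Then $W_UW_{U'} = W_{UU'}$, $W_U^* = W_{U^{-1}}$, and $W_O = P_O$ for open $O \subseteq G^0$.

Let $\CH$ be the space of vectors fixed by $\pi(P_O)$ for every open neighborhood $O$ of $x$ in $G^0$. Given $O$, choose $f \in C_c(O)$ with $0 \le f \le 1 = f(x)$. Then $\Ind_Y(f) \le P_O$, so $\phi(P_O) = 1$. Hence $\xi \in \CH$.

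Let $g \in \Gamma$, and let $U$, $U'$ be open bisections containing $g$. Since $P_OW_U = W_UP_{U^{-1}OU}$, the operator $\pi(W_U)$ leaves $\CH$ invariant. Since $W_UP_O = W_{U'}P_O$ for $O = s(U \cap U')$, its restriction $u_g$ to $\CH$ depends only on $g$. Thus $u$ is a unitary representation of $\Gamma$. If $f \in C_c(U)$ equals 1 near $g$, then $\Ind_Y(f)P_O = W_UP_O$ for small $O$. Therefore $\langle u_g\xi,\xi \rangle = f(x)$, and this is zero if $g \ne x$.

The projections $\pi(P_E)|_\CH$, $E \subseteq Y$, define a unital representation of $\ell^\infty(Y) = C(\beta Y)$. It annihilates $\chi_{Y \setminus O}$ for every neighborhood $O$ of $x$, and so factors through $C(\beta_xY)$. Composing with the map $C(\CS) \to C(\beta_xY)$ dual to $\omega \mapsto H_\omega$, we obtain a unital representation $\rho$ of $C(\CS)$. By \eqref{eq membership}, $\rho(V_g) = \pi(P_{U \cap Y})|_\CH$. Since $W_UP_{U \cap Y} = P_{U \cap Y}$ we have $u_g\rho(V_g) = \rho(V_g)$. By Lemma \ref{lem necessary}, $\CS_\lf$ separates $\Gamma$.
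\end{proof}

We compare this with the corresponding statement for the convolution algebra. In the case of the singular ideal it is due to \cite[Theorem 4.2]{bghl} and \cite[Theorem F]{hume1}. If $G$ is ample, we write $\IC G$ for the Steinberg algebra, the span of the characteristic functions of compact open bisections.

\begin{Proposition} \label{prop algebraic}
$\Ind_Y$ is injective on $C_c(G)$ if and only if $\CS_Y(x)$ separates $xGx$ for every $x \in G^0$. If $G$ is ample, the same is true with $\IC G$ in place of $C_c(G)$.
\end{Proposition}

\begin{proof}
Suppose that each $\CS_Y(x)$ separates, and that $\Ind_Y(f) = 0$. By Lemma \ref{lem restriction}, $f^*f$ vanishes on each $xGx$. In particular $\sum_{g \in Gx} |f(g)|^2 = (f^*f)(x) = 0$ for all $x$, so $f = 0$.

Conversely, let $a \in \IC[xGx]$ be a nonzero element annihilated by $\lambda_{\CS_Y(x)}$, with support $F$. For each $\omega \in \beta_xY$, \eqref{eq cosets} shows that $\sum_{g \in F} a(g)e_{g(y)} = 0$ for $\omega$-almost all $y$. Hence there is an open neighborhood $O \subseteq \bigcap_{g \in F} s(U_g)$ of $x$ such that this equation holds for all $y \in Y \cap O$. Choose $\psi \in C_c(O)$ with $\psi(x) = 1$, and put $f = \sum_{g \in F} a(g)\,\chi_{U_g} \cdot (\psi \circ s)$. Then $f|_{xGx} = a$, so $f \ne 0$. But $f$ vanishes on the subgroupoid $GY$, so $\Ind_Y(f) = 0$. If $G$ is ample we may take $\psi$ to be a characteristic function, and then $f \in \IC G$.
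\end{proof}

Theorem \ref{thm groupoid}, condition \eqref{thm groups three} of Theorem \ref{thm groups}, and Proposition \ref{prop algebraic} together give the following.

\begin{Corollary} \label{cor amenable}
Suppose that the isotropy groups of $G$ are amenable, or merely that all members of the families $\CS_Y(x)$ are amenable. Then $\Ind_Y$ is injective on $C^*_r(G)$ if and only if it is injective on $C_c(G)$ (or on $\IC G$, if $G$ is ample).
\end{Corollary}

The {\it singular ideal} $J$ consists of the elements of $C^*_r(G)$ that, as functions on $G$, vanish on a dense set. Let $Y_0$ be the set of units $y$ such that no net in $G^0$ converging to $y$ has a second limit in $G$. If $G$ is covered by countably many open bisections, then $J = \ker \Ind_{Y_0}$ (\cite[Proposition 1.12]{ns} and \cite[Lemma 4.1]{bghl}). Taking $Y = Y_0$ we obtain the next result.

\begin{Corollary} \label{cor singular}
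Let $G$ be covered by countably many open bisections. Then $J = 0$ if and only if $\CS_{Y_0}(x)_\lf$ separates $xGx$ for every $x \in G^0$. If the isotropy groups are amenable, then $J = 0$ if and only if $J \cap C_c(G) = 0$.
\end{Corollary}

\begin{Corollary}
Let $G$ be a second countable ample groupoid with amenable isotropy groups. If $\IC G$ is simple, then so is $C^*_r(G)$.
\end{Corollary}

\begin{proof}
By \cite[Theorem 3.14]{cepss}, simplicity of $\IC G$ implies that $G$ is minimal and effective and that $J \cap \IC G = 0$. By Corollary \ref{cor amenable}, $J = 0$. A second countable minimal effective \'etale groupoid with $J = 0$ has simple reduced $C^*$-algebra, by \cite[Theorem 4.10]{cepss}.
\end{proof}

\section{The regular representation of an LCSC}
\label{sec regular representation}

We recall what we need from \cite[Sections 2, 5, 9 and 11]{spi}. Let $\Lambda$ be an LCSC. For $\alpha \in \Lambda$ the bijection $\tau^\alpha : s(\alpha)\Lambda \to \alpha\Lambda$ is left multiplication by $\alpha$, and $\sigma^\alpha$ is its inverse. A {\it zigzag} $\zeta = (\alpha_1,\beta_1,\ldots,\alpha_n,\beta_n)$, where $r(\alpha_i) = r(\beta_i)$ and $s(\beta_i) = s(\alpha_{i+1})$, defines the partial bijection $\varphi_\zeta = \sigma^{\alpha_1}\tau^{\beta_1} \cdots \sigma^{\alpha_n}\tau^{\beta_n}$ of $\Lambda$, with domain $A(\zeta)$. It satisfies $\varphi_\zeta(\alpha\beta) = \varphi_\zeta(\alpha)\beta$ for $\alpha \in A(\zeta)$. For $v \in \Lambda^0$, the sets $A(\zeta)$ contained in $v\Lambda$ generate a ring of sets $\CA_v$. Its Stone space is $X_v$, and $\CU_x$ denotes the ultrafilter in $\CA_v$ corresponding to $x \in X_v$.

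The groupoid $G = G_2(\Lambda)$ has unit space $X = \bigsqcup_v X_v$. Its elements are the classes $[\zeta,x]$ with $A(\zeta) \in \CU_x$, where $[\zeta,x] = [\zeta',x]$ if $\varphi_\zeta$ and $\varphi_{\zeta'}$ agree on a member of $\CU_x$. The sets $U_\zeta = \{[\zeta,x] : A(\zeta) \in \CU_x\}$ are compact open bisections, and their characteristic functions $t_\zeta$ span $\IC G$. By definition $\CT(\Lambda) = C^*(G)$ and $\CT_r(\Lambda) = C^*_r(G)$. The regular representation $\pi_\ell$ of $\CT(\Lambda)$ on $\ell^2(\Lambda)$ is given by $\pi_\ell(t_\zeta)e_\alpha = e_{\varphi_\zeta(\alpha)}$ for $\alpha \in A(\zeta)$, and $\pi_\ell(t_\zeta)e_\alpha = 0$ otherwise. Its image is $\CT_\ell(\Lambda)$, and $\overline{\pi_\ell}$ is the map it induces on $\CT_r(\Lambda)$.

\begin{Definition} \label{def lcsc family}
Let $x \in X_v$. We let $\CS(x)$ be the collection of the subgroups
\[
\bigl\{ [\zeta,x] \in xGx : \varphi_\zeta(\alpha) = \alpha \text{ for $\omega$-almost all } \alpha \bigr\},
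\]
where $\omega$ ranges over the ultrafilters on the set $v\Lambda$ that contain $\CU_x$.
\end{Definition}

For $\alpha \in \Lambda$ let $x_\alpha \in X$ be the point given by $\{E \in \CA_{r(\alpha)} : \alpha \in E\}$, and put $Y = \{x_\alpha : \alpha \in \Lambda\}$. The first two assertions of the next lemma are known (cf. \cite{li}, \cite{ns}).

\begin{Lemma} \label{lem identification}
The set $Y$ is invariant, $\|\pi_\ell(f)\| = \|\Ind_Y(f)\|$ for all $f \in C_c(G)$, and $\CS(x) = \CS_Y(x)$ for all $x \in X$.
\end{Lemma}

\begin{proof}
The range of $[\zeta,x_\alpha]$ is $x_{\varphi_\zeta(\alpha)}$, so $Y$ is invariant. Two zigzag maps that agree at $\alpha$ agree on $\alpha\Lambda$. Hence
\begin{equation} \label{eq germs}
[\zeta,x_\alpha] = [\zeta',x_\alpha] \iff \varphi_\zeta(\alpha) = \varphi_{\zeta'}(\alpha).
\end{equation}
Thus $[\zeta,x_\alpha] \mapsto \varphi_\zeta(\alpha)$ is an injection of $Gx_\alpha$ into $\Lambda s(\alpha)$. It is onto, since $\tau^\beta\sigma^\alpha(\alpha) = \beta$. It carries $\Ind_{x_\alpha}$ to the restriction of $\pi_\ell$ to $\ell^2(\Lambda s(\alpha))$, and the equality of norms follows. By \eqref{eq germs}, the unit $x_\alpha$ belongs to $U_\zeta$ exactly when $\varphi_\zeta(\alpha) = \alpha$. The ultrafilters on $Y$ converging to $x \in X_v$ are the images under $\alpha \mapsto x_\alpha$ of the ultrafilters on $v\Lambda$ containing $\CU_x$. So the last assertion follows from \eqref{eq membership}.
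\end{proof}

\begin{Theorem} \label{thm main}
Let $\Lambda$ be an LCSC, and let $G = G_2(\Lambda)$. The following are equivalent.
\begin{enumerate}
\item $\overline{\pi_\ell} : \CT_r(\Lambda) \to \CT_\ell(\Lambda)$ is an isomorphism.
\item For every $x \in X$, the locally finite members of $\CS(x)$ separate $xGx$.
\item For every $x \in X$, the amenable members of $\CS(x)$ separate $xGx$.
\item For every $x \in X$ there is a locally finite subgroup $N \subseteq xGx$ with the following property: each irreducible representation of each finite subgroup $K \subseteq N$ has a nonzero vector fixed by $K \cap H$, for some $H \in \CS(x)$ contained in $N$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Lemma \ref{lem identification}, $\overline{\pi_\ell}$ is an isomorphism if and only if $\Ind_x \preceq \Ind_Y$ for all $x$. Now apply Theorem \ref{thm groupoid}, together with Remark \ref{rmk separation}\eqref{rmk separation two} for the last condition.
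\end{proof}

\begin{Corollary} \label{cor lcsc amenable}
Suppose that the isotropy groups of $G_2(\Lambda)$ are amenable. Then $\overline{\pi_\ell}$ is an isomorphism if and only if $\pi_\ell$ is injective on the linear span of the $t_\zeta$. If in addition no isotropy group has a nontrivial locally finite normal subgroup, this occurs if and only if every $\CS(x)$ contains the trivial subgroup.
\end{Corollary}

\begin{proof}
The first statement is a case of Corollary \ref{cor amenable}. The second follows from the last sentence of Theorem \ref{thm groups}.
\end{proof}

\begin{Remark}
The sufficient conditions of \cite{spi} and \cite{ns} all fall under the case where $N$ is trivial, that is, where the trivial subgroup belongs to $\CS(x)$. This is the hypothesis of \cite[Proposition 1.4]{ns}, and it clearly holds if $G$ is Hausdorff. If $\Lambda$ is finitely aligned, then by \cite[Theorem 6.8]{spi} there is a directed set $D \subseteq \Lambda$ such that $\CU_x$ consists of the members of $\CA_v$ containing some $D \cap \alpha\Lambda$ with $\alpha \in D$. Let $\omega$ contain all of the sets $D \cap \alpha\Lambda$, $\alpha \in D$. A zigzag map fixing $\omega$-almost every element fixes some $\alpha \in D$, and so is the identity on $\alpha\Lambda \in \CU_x$. Thus $\omega$ defines the trivial subgroup.
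\end{Remark}

\section{Examples}
\label{sec examples}

We first show that every faithful group action can be built into an LCSC. The construction is modeled on \cite[Example 11.12]{spi}; an analogous construction of groupoids is given in \cite[Section 6]{hume1}.

Let $\Gamma$ act faithfully on a nonempty set $\Omega_0$, and let $\CS$ be the closure of the set of stabilizers. Put $\Omega = \Omega_0 \times \IN$, with the trivial action on $\IN$. Let $\Lambda$ have objects $z$, $v$, $v'$, and $u_g$ for $g \in \Gamma$. Its other morphisms are
\[
\gamma_i \in v\Lambda z, \quad \gamma_i' \in v'\Lambda z, \quad \alpha_g \in u_g\Lambda v, \quad \alpha_g' \in u_g\Lambda v', \quad \alpha_g\gamma_i = \alpha_g'\gamma_{gi}' \in u_g\Lambda z,
\]
for $i \in \Omega$ and $g \in \Gamma$, with no further identifications. This category is left and right cancellative.

\begin{Proposition} \label{prop realization}
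For this category, $\overline{\pi_\ell}$ is an isomorphism if and only if $\CS_\lf$ separates $\Gamma$, and $\pi_\ell$ is injective on $C_c(G_2(\Lambda))$ if and only if $\CS$ separates $\Gamma$. The kernel of $\overline{\pi_\ell}$ is the singular ideal.
\end{Proposition}

\begin{proof}
For each object $o \ne z$ the set $o\Lambda z$ is cofinite in $o\Lambda$. We identify it with $\Omega$ by means of $\gamma_i$, $\gamma_i'$ or $\alpha_g'\gamma_i'$. Then $\tau^{\alpha_g}$ acts on $\Omega$ as $g$, and $\tau^{\alpha_g'}$ acts as the identity. The shifts by morphisms with source $z$ have domains consisting of one point. Hence a zigzag map either has finite domain, or is defined on all of $\Omega$ and acts there as an element of $\Gamma$. In particular each zigzag set is finite or cofinite in its $o\Lambda$. Among the zigzag sets are $v\Lambda z = A(\alpha_1',\alpha_1)$, $v'\Lambda z = A(\alpha_1,\alpha_1')$, and all sets $\beta\Lambda$, and from these one obtains every singleton by taking differences. So $\CA_o$ is the ring of finite and cofinite subsets of $o\Lambda$, and $X_o$ is the one-point compactification $o\Lambda \cup \{\infty_o\}$.

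It follows that $Y$ is the set of isolated points of $X$, and that $GY$ is the set of isolated points of $G$ and is dense. So a function on $G$ vanishes on a dense set exactly when it vanishes on $GY$. This gives the last assertion.

For $y \in Y$ the family $\CS(y)$ contains the trivial subgroup, as we see by taking $\omega$ principal. The points $\infty_o$ form a single orbit, so only $x = \infty_v$ remains to be considered. The zigzag $(\alpha_1,\alpha_1',\alpha_g',\alpha_g)$ acts on $v\Lambda z$ as $g$, and distinct elements of $\Gamma$ disagree at infinitely many points of $\Omega$. Therefore $xGx = \Gamma$. The ultrafilters in Definition \ref{def lcsc family} are the free ultrafilters on $\Omega$, and the corresponding subgroups are the limits of stabilizers along them. Each stabilizer occurs infinitely often, so $\CS(x) = \CS$. Now apply Theorem \ref{thm main} and Proposition \ref{prop algebraic}.
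\end{proof}

In both of the following examples $\Lambda$ is countable. The first shows that ``locally finite'' cannot be replaced by ``finite'' in our results, even for amenable isotropy.

\begin{Example} \label{example lamplighter}
Let $N = \bigoplus_{\IZ} \IZ/2\IZ$, and let $\Gamma = N \rtimes \IZ$ be the lamplighter group. Choose a character $\theta \in \widehat{N} = \{\pm 1\}^{\IZ}$ whose orbit under the shift is dense, and put $\Omega_0 = \Gamma/\ker\theta$. The stabilizers are the kernels of the shifts of $\theta$, so the action is faithful. Since the kernel depends continuously on the character, $\CS$ consists of all subgroups of index at most two in $N$. Every character of $N$ is a subrepresentation of $\lambda_{N/H}$ for some $H \in \CS$. Hence $\CS = \CS_N$ separates $N$, and $\lambda_\Gamma \preceq \lambda_\CS$ by Lemma \ref{lem sufficient}. For the corresponding category $\overline{\pi_\ell}$ is an isomorphism and the singular ideal is zero. Yet every member of $\CS$ is infinite, and every nontrivial conjugacy class of $\Gamma$ is infinite.

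It follows that the ``only if'' parts of Corollaries B and C and Theorem G of \cite{hume2} do not hold as stated in the version dated 3 December 2026, since each of them would force $\CS$ to have a finite member.
\end{Example}

The second example shows that amenability cannot be omitted from Corollaries \ref{cor permutation}, \ref{cor singular} and \ref{cor lcsc amenable}.

\begin{Example} \label{example free}
Let $\Gamma$ be the free group on $b_1$, $b_2$, $b_3$. Write an element $w \ne 1$ as a product of $k$ syllables, $w = b_{i_k}^{n_k} \cdots b_{i_1}^{n_1}$, with $n_j \ne 0$ and $i_j \ne i_{j+1}$. Let $\Omega_w$ be the union of $k$ copies $R_1, \ldots, R_k$ of $\IZ$, with $n_j \in R_j$ identified with $0 \in R_{j+1}$ for $j < k$. Only consecutive lines meet. Let $b_i$ act as translation by 1 on the lines $R_j$ with $i_j = i$, which are pairwise disjoint, and let it fix all other points. Put $\Omega_0 = \bigsqcup_{w \ne 1} \Omega_w$.

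Let $p = 0 \in R_1$ and $q = n_k \in R_k$. We claim that $w$ is the only element with at most $k$ syllables that carries $p$ to $q$. A single syllable moves a point within one line, and $p$ and $q$ each lie on only one line. So $j \ge 1$ syllables can carry $p$ only into $R_1 \cup \cdots \cup R_j$, and exactly $k$ syllables are needed to reach $q$. Arguing also backwards from $q$, we see that for $0 < j < k$ the point reached after $j$ syllables lies in $R_{j+1} \cup \cdots \cup R_k$ as well. It is therefore the common point of $R_j$ and $R_{j+1}$. This determines each syllable, and proves the claim.

Now let $a \in \IC\Gamma$ not be a scalar, and choose $w$ in its support with the largest number of syllables. By the claim, $\langle ae_p, e_q \rangle = a(w) \ne 0$ in $\ell^2(\Omega_w)$. Thus the action is faithful and $\CS$ separates $\Gamma$. On the other hand, each point of $\Omega_0$ lies on at most two lines, and so is fixed by one of the three generators. Hence $\CS \subseteq V_{b_1} \cup V_{b_2} \cup V_{b_3}$, and $\CS_\lf$ is empty. By Proposition \ref{prop realization}, $\pi_\ell$ is injective on $C_c(G_2(\Lambda))$ while $\overline{\pi_\ell}$ is not injective on $\CT_r(\Lambda)$. In other words, $J \ne 0$ and $J \cap C_c(G_2(\Lambda)) = 0$. This answers \cite[Questions 1.1 and 1.2]{hume1} in the negative.
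\end{Example}

\end{document}
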